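\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\mv}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\body}{\mathcal{B}}

\title{The Moran Process on Directed Graphs Is Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Birth-death Moran process on directed graphs, where mutants of fitness $r$ compete with residents of fitness $1$ and offspring travel along arcs. On undirected graphs the process ends after polynomially many steps in expectation, so the fixation probability of an advantageous mutant can be estimated by simulation. On directed graphs simulation can take exponential time, and it has been open whether any efficient approximation algorithm exists.

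We show that none does, unless $\mathsf{NP}=\mathsf{RP}$. For every rational $r>1$, it is $\mathsf{NP}$-hard to tell whether a strongly connected, unweighted digraph on $n$ vertices has fixation probability at most $(1+o(1))/n$ or at least $1-o(1)$. The fixation probability always lies in $[1/n,1]$, so this gap is asymptotically the largest possible.

The same reduction shows that the expected absorption time is $\mathsf{NP}$-hard to approximate within a factor $2^{n^{1/25}}$. We also extend the hardness of fixation to disadvantageous mutants with a prescribed initial set, and to death-Birth updating on weighted digraphs with loops.
\end{abstract}

\section{Introduction}

The fate of a new mutation depends on its fitness, on chance, and on who can replace whom. Evolutionary graph theory describes the last of these by a graph. Its basic model is the \emph{Moran process}~\cite{Mor58}, which Lieberman, Hauert and Nowak~\cite{LHN05} placed on a directed graph. Every vertex holds a mutant of fitness $r$ or a resident of fitness $1$. In each step an individual is picked with probability proportional to fitness, and its offspring replaces a random out-neighbor. Direction is an essential part of the model: both the strongest amplifiers and the strongest suppressors of selection are directed graphs~\cite{GGG17,GLR20}.

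Starting from one mutant at a random vertex, one asks for the \emph{fixation probability}, the chance that the mutants take over, and for the \emph{absorption time}, the expected number of steps until one type remains. Both are determined by linear systems of exponential size. On undirected graphs, D\'iaz et al.~\cite{DGM14} used a potential function to show that the absorption time is polynomial. Simulation then gives a \emph{fully polynomial randomized approximation scheme (FPRAS)} for the fixation probability when $r\ge1$. Brewster, Huang, Mitzenmacher and Nowak~\cite{BHMN25} recently carried this method over to mixtures of update rules on several classes of undirected graphs.

For directed graphs the method breaks down. D\'iaz, Goldberg, Richerby and Serna~\cite{DGRS16} found digraphs with exponential absorption time. This rules out direct simulation, but it does not show that the problem is hard. Indeed, at $r=1$ the fixation probability of any digraph can be computed in polynomial time, however slow the process is. Moreover, for $r\geq 1$ the fixation probability is at least $1/n$, so the quantity to be estimated is never very small. To our knowledge, neither an efficient algorithm nor any hardness of approximation was known for $r>1$.

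In this paper, we settle the question. Our main result (Theorem~\ref{thm:main}) is that for every rational $r>1$ it is $\mathsf{NP}$-hard to distinguish strongly connected, unweighted digraphs with
\[
\text{fixation probability}\ \le\ \frac{1+n^{-1/50}}{n}
\qquad\text{from those with}\qquad
\text{fixation probability}\ \ge\ 1-n^{-1/50}.
\]
Thus one cannot efficiently tell an almost perfect suppressor from an almost perfect amplifier. Answering $1/2$ on every input has additive error at most $1/2$, and answering $n^{-1/2}$ is correct within a factor $\sqrt n$. Unless $\mathsf{NP}=\mathsf{RP}$, no efficient algorithm improves either guarantee by a constant factor.

The construction has several other consequences. The absorption time is hard to approximate within $2^{n^{1/25}}$. If the initial mutant set is part of the input, additive approximation is hard for every rational $r\neq1$. The main result also transfers to death-Birth updating on weighted digraphs with loops.

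Part of our analysis resembles the way drift is handled in~\cite{BHMN25}. There the drift of a potential is summed edge by edge, and the contribution of an edge is split into a neutral part and a part due to selection. A similar split appears in the process read backward in time, where the neutral part moves particles and the selective part duplicates them. Duplication lets a subgraph hold particles for exponentially long. We build a \emph{trap} whose fastest way of losing all its particles is to merge them along a minimum vertex cover of a given graph. We then let the trap race against a \emph{channel} that refills it at a known, exponentially small rate. The outcome of the race moves the fixation probability from one end of its range to the other.

\paragraph{Related Work}
The closest work on digraphs is that of~\cite{DGRS16} and of Brewster, Nowak and Tkadlec~\cite{BNT24}. The first also proves polynomial absorption time for regular digraphs. The second proves polynomial bounds when every vertex has inverse-polynomial neutral fixation probability, and when $r$ is a sufficiently large polynomial in $n$. Our result shows that such restrictions cannot be removed by changing the algorithm. Faster approximation schemes for undirected graphs appear in~\cite{CIN17,GLR20}.

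Hardness of fixation is known for richer models in which fitness depends on the neighborhood, through density constraints or game payoffs~\cite{LHN05,ICN15}. It is also known for optimization problems, such as choosing where a mutation is expressed~\cite{BKP22} or where to seed it~\cite{PPTK24}. In our setting fitness is constant and nothing is being optimized.

Several ingredients are borrowed. Reading the process backward is the classical duality for the biased voter model~\cite{Har78,BG81}, known in genetics as the ancestral selection graph~\cite{KN97}. Long directed paths serve as amplifying devices in the superstars of~\cite{LHN05}. Our channel is in the spirit of the slow digraphs of~\cite{DGRS16} and the directed suppressors of~\cite{GLR20}.

\paragraph{Organization}
Section~\ref{sec:prelim} defines the process and its dual and states three tools. Section~\ref{sec:construction} builds a digraph from an instance of \textsc{Vertex Cover}. Sections~\ref{sec:yes} and~\ref{sec:no} analyze it when a small cover does and does not exist. Section~\ref{sec:hardness} derives the hardness results, and Section~\ref{sec:conclusion} lists open problems. The tools are proved in Appendix~\ref{app:prelim}.

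\section{Preliminaries}
\label{sec:prelim}

\subsection{Models and Notation}

\paragraph{Digraphs.}
Unless stated otherwise, $G=(V,E)$ is a strongly connected digraph on $n\ge2$ vertices, with no weights, loops or parallel arcs. The out-degree of $u$ is $\deg^+_u$. We abbreviate $X\cup\{u\}$ and $X\setminus\{u\}$ to $X+u$ and $X-u$.

\paragraph{The Moran process.}
The state is the set $S$ of mutants. A step picks a vertex $u$ with probability proportional to its fitness, picks an out-neighbor $v$ uniformly, and gives $v$ the type of $u$. Almost surely the process is absorbed at $V$ (\emph{fixation}) or at $\varnothing$ (\emph{extinction}). We write $\fp^r_G(S)$ for the probability of fixation from $S$, and
\[
\fp^r_G=\frac1n\sum_{v\in V}\fp^r_G(v),\qquad\text{where }\fp^r_G(v)=\fp^r_G(\{v\}).
\]
We write $\at^r_G$ for the expected number of steps to absorption from one uniformly placed mutant.

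\paragraph{Continuous time.}
Let $r\ge1$. Give each arc $(u,v)$ two independent Poisson processes of \emph{marks}: \emph{neutral} marks at rate $1/\deg^+_u$ and \emph{selective} marks at rate $(r-1)/\deg^+_u$. At a neutral mark, $v$ takes the type of $u$. At a selective mark, $v$ becomes a mutant if $u$ is one, and otherwise nothing happens. Every individual then reproduces at a rate equal to its fitness, so the resulting process $(S_t)_{t\ge0}$ is a time change of the Moran process. Steps occur at a rate between $n$ and $rn$. Hence, if $\tau$ is the time of absorption from a uniformly placed mutant,
\begin{equation}\label{eq:steps}
n\,\E[\tau]\le \at^r_G\le rn\,\E[\tau].
\end{equation}

\paragraph{The dual process.}
We call the reversal of an arc $(u,v)$ a \emph{move} and write it $v\mv u$. Its \emph{rate} is $1/\deg^+_u$, which is one over the number of moves into $u$. Let $W_v$ be the total rate of the moves out of $v$. Every rate is at least $1/n$, and $1/n\le W_v\le n$.

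\begin{definition}[Dual process]
The state of the dual process is a set $X_t\subseteq V$ of \emph{occupied} vertices, each holding a particle. A move of rate $w$ carries neutral marks at rate $w$ and selective marks at rate $(r-1)w$. If $v\in X$, a neutral mark on $v\mv u$ changes $X$ to $X-v+u$, and a selective mark changes $X$ to $X+u$. Marks out of unoccupied vertices have no effect.
\end{definition}

We write $\Pr_B$ for the law of the dual process with $X_0=B$. A nonempty state never becomes empty. A vertex can be vacated only by a neutral mark out of it.

\subsection{Technical tools}

The first tool translates our questions into questions about particles.

\begin{theorem}[Duality]\label{thm:duality}
Let $r\ge1$ and $t\ge0$.
\begin{enumerate}
\item[(i)] For all $S,B\subseteq V$, we have $\Pr(S_t\cap B\ne\varnothing\mid S_0=S)=\Pr_B(X_t\cap S\neq\varnothing)$.
\item[(ii)] For every vertex $v$, we have $\min_{B\ne\varnothing}\Pr_B(v\in X_t)\le\fp^r_G(v)\le\Pr_V(v\in X_t)$.
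\item[(iii)] For every vertex $s$ and every $S_0$, absorption occurs by time $t$ with probability at least $\Pr_V(X_t=\{s\})$.
\end{enumerate}
\end{theorem}

The second is a drift inequality. For a potential $\phi$ on subsets of $V$ and a move $v\mv u$ of rate $w$, define the move-wise drift
\[
\psi_{v,u}(X)=w\bigl(\phi(X-v+u)-\phi(X)\bigr)+(r-1)\,w\bigl(\phi(X+u)-\phi(X)\bigr),
\]
and let $\Psi(X)=\sum_{v\in X}\sum_{u:\,v\mv u}\psi_{v,u}(X)$. Given an initial state and a horizon $T>0$, we write $\overline{\E}[g]=\frac1T\int_0^T\E[g(X_t)]\,dt$ for time averages. In particular, $\bar p_v=\overline{\E}[\one_{v\in X}]$ is the average occupation of $v$.

\begin{theorem}[Drift]\label{thm:drift}
If $\phi\ge0$, then $\overline{\E}[\Psi]\ge-\phi(X_0)/T$. In particular, for every vertex $u$,
\begin{equation}\label{eq:occupation}
W_u\,\bar p_u\le\frac{\one_{u\in X_0}}{T}+\frac{r}{\deg^+_u}\sum_{v:\,v\mv u}\bar p_v .
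\end{equation}
\end{theorem}

The third bounds the chance that a particle follows a prescribed route.

\begin{theorem}[Routes]\label{thm:route}
Let $v_0\mv v_1\mv\cdots\mv v_j$ be moves, where $v_i\mv v_{i+1}$ has rate $w_i$, and let $v_0$ be occupied at time $0$. With probability at least
\[
\frac12\prod_{i<j}\frac{r w_i}{(r-1)w_i+W_{v_i}},
\]
a particle is passed along these moves, in order, by time $2\sum_{i<j}1/W_{v_i}$. The $i$th factor is at least $w_i/W_{v_i}\ge n^{-2}$, and it equals $1$ if there is only one move out of $v_i$.
\end{theorem}

\begin{remark}
The neutral fixation probabilities $\pi_v=\fp^1_G(v)$ are the natural weights for a potential, as in~\cite{BHMN25,BNT24}. On any digraph, the neutral marks give $\sum_{v\in S}\pi_v$ zero total drift. The selective marks give it drift at least $(r-1)\min_v\pi_v/n$ until absorption. So a hard instance must have vertices with superpolynomially small $\pi_v$. In our construction these include the vertices of the traps.
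\end{remark}

\section{The Construction}
\label{sec:construction}

We reduce from \textsc{Vertex Cover}, which is $\mathsf{NP}$-complete~\cite{Kar72}. An instance is an undirected graph $H$ with $m$ edges and an integer $k$, and we may assume $0\le k<m$. By adding isolated vertices, we may also assume that $H$ has vertex set $\{1,\dots,N\}$, where $N>m$, $N$ exceeds a large absolute constant, and the rational fitness $r$ satisfies
\begin{equation}\label{eq:range}
1+1/N\le r\le N .
\end{equation}
All constants in asymptotic notation are absolute.

\paragraph{Parameters.}
We have not tried to optimize the exponents. Set
\[
\ell=N^2,\quad \Lambda=N^5,\quad K=N^{16},\quad F=N^{17},\quad D=N^{21},\quad M=N^{28},\quad \eps=\frac{N^3}{rD}.
\]
Then $N^{-19}\le\eps\le N^{-18}$ and $N^{-5}\le r/\Lambda\le N^{-4}$. Let $L$ be the least integer such that $(r/\Lambda)^L\le\eps^{\ell k+\ell/2}$. It can be computed in polynomial time, and it satisfies $2\le L\le5N^3$ and
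\begin{equation}\label{eq:L}
\eps^{\ell k+\ell/2}\le(r/\Lambda)^{L-1}\le\Lambda\,\eps^{\ell k+\ell/2}.
\end{equation}

\paragraph{Vertices.}
The digraph $G=G(H,k,r)$ has a \emph{root} $s$, a \emph{channel} $c_1,\dots,c_L$, a set of $\Lambda L$ \emph{guards}, $D$ \emph{dummies} $d_1,\dots,d_D$, a \emph{drain} $z$, and $M$ disjoint \emph{traps}. Each trap consists of
\begin{itemize}
\item a \emph{path} $b_1,\dots,b_K$;
\item a \emph{terminal} $q_e$ for each edge $e$ of $H$;
\item a \emph{chain} $x_{a,1},\dots,x_{a,\ell}$ for each vertex $a$ of $H$, whose first vertex is called its \emph{head};
\item an \emph{outlet} $o$ and $F$ \emph{leaves}.
\end{itemize}
The path, terminals and chains form the \emph{core} of the trap. The dummies, the traps and the drain together form the \emph{body} $\body$ of $G$. We have $n=(1+O(1/N))N^{45}$, and all but an $O(1/N)$ fraction of the vertices are leaves.

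\paragraph{Moves.}
We specify $G$ by its moves; its arcs are their reversals. Indices range over all values that make sense. The last four rows are repeated in every trap.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
Moves & Rate of each\\ \hline
$s\mv c_1$, \quad $d_j\mv c_1$ & $1/(D+1)$\\
$c_i\mv c_{i+1}$, \quad $c_L\mv d_j$ & $1$\\
$c_i\mv$ every guard & $1/L$\\
every guard $\mv s$, \quad $z\mv s$ & $1/(\Lambda L+1)$\\ \hline
$b_i\mv b_{i+1}$, \quad $b_K\mv q_e$, \quad $b_K\mv o$, \quad $o\mv$ every leaf & $1$\\
$q_e\mv x_{a,1}$ for $a\in e$, \quad $x_{a,i}\mv x_{a,i+1}$, \quad padding moves & $1/D$\\
$x_{a,i}\mv b_1$ & $N^{-3}$\\
$x_{a,\ell}\mv z$, \quad every leaf $\mv z$ & $1/(M(F+N))$
\end{tabular}
\end{center}
The \emph{padding moves} into a chain vertex come from $d_1,\dots,d_j$, where $j\ge1$ is chosen so that exactly $D$ moves enter that vertex. The rates are not free parameters: each is one over the number of moves into the destination. Every vertex has a route to $s$, and $s$ has a route to every vertex, so $G$ is strongly connected. The only moves that enter the body from outside are $c_L\mv d_j$.

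\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,box/.style={draw,rounded corners,minimum height=6.5mm,font=\small}]
\node[box] (s) at (0,2) {root};
\node[box] (g) at (1.5,3.2) {guards};
\node[box] (c) at (3,2) {channel};
\node[box] (d) at (6,2) {dummies};
\node[box] (z) at (0,0.4) {drain};
\node[box] (x) at (6,0.4) {chains};
\node[box] (b) at (10,0.4) {path};
\node[box] (q) at (8,-0.8) {terminals};
\node[box] (o) at (10,-2) {outlet};
\node[box] (y) at (5,-2) {leaves};
\draw[->] (s)--(c);
\draw[->] (c)--(g);
\draw[->] (g)--(s);
\draw[->] (c)--(d);
\draw[->] (d) to[bend right=30] (c);
\draw[->] (d)--(x);
\draw[->] (x)--(b);
\draw[->] (b)--(q);
\draw[->] (q)--(x);
\draw[->] (x)--(z);
\draw[->] (b)--(o);
\draw[->] (o)--(y);
\draw[->] (y)--(z);
\draw[->] (z)--(s);
\draw[dashed,rounded corners] (4,-2.6) rectangle (11,1.1);
\end{tikzpicture}
\caption{The moves of $G$. The dashed box is one of the $M$ traps.}
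\label{fig:moves}
\end{figure}

Figure~\ref{fig:moves} shows the layout. Informally, the path turns one particle into enough particles to reach every terminal. These go on to the chains of some vertex cover of $H$, merging when they meet. A particle in a chain advances with probability about $\eps$ and otherwise returns to $b_1$, which restarts the cycle. So if the minimum cover has size $k^*$, a core empties at a rate of roughly $\eps^{\ell k^*}$. The channel refills it at a rate of roughly $\eps^{\ell k+\ell/2}$. When $k^*\le k$, the dual process is therefore usually a single particle at the root. When $k^*>k$, the cores are usually active and keep almost all leaves occupied. The next two sections prove this.

\section{The Case of a Small Vertex Cover}
\label{sec:yes}

In this section $H$ has a vertex cover of size at most $k$. We first bound the time needed to empty a core.

\begin{claim}\label{claim:clear}
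Suppose that no particle enters a given core from outside. From any state, the core becomes empty in expected time at most $N^{O(N)}\eps^{-\ell k}$.
\end{claim}

\begin{proof}
We make repeated attempts to empty the core. An attempt has three stages, and we measure time from its start.

\paragraph{Stage 1: clearing the chains and the path.}
This stage lasts $11K$ units of time. It succeeds if the following three events occur.
\begin{itemize}
\item During $[0,11K]$ there is no mark on any move from a core vertex to a chain vertex. Such marks have total rate at most $r(2m+N^3)/D\le2N^{-17}$, so this fails with probability at most $22/N$.
\item During $[0,K]$ every chain vertex has a neutral mark on its move to $b_1$. This fails with probability at most $N^3e^{-K/N^3}$.
\item During $[K,11K]$ there are neutral marks out of $b_1,b_2,\dots,b_K$, in this order. The expected time needed is at most $K$, so this fails with probability at most $1/10$.
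\end{itemize}
The stage thus succeeds with probability at least $1/2$. In that case the chains are empty throughout $[K,11K]$, and the vertices $b_1,\dots,b_K$ are vacated in turn and not refilled. At the end, the only core vertices that can be occupied are terminals.

\paragraph{Stage 2: merging along the cover.}
Take the occupied terminals $q_e$ one at a time. For each, choose an endpoint $a$ of $e$ in the cover. We require that the next mark out of an occupied core vertex be a neutral mark on $q_e\mv x_{a,1}$. The total rate of all marks in $G$ is $rn$, so each requirement is met with probability at least $1/(rnD)$. The stage succeeds with probability at least $N^{-O(N)}$, and then the only occupied core vertices are at most $k$ heads.

\paragraph{Stage 3: leaving through the chains.}
For each remaining particle, we require that the next mark out of its position always be a neutral mark on the move down its chain, and finally on the move to $z$. At $x_{a,i}$ with $i<\ell$, this has probability
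\[
\frac{1/D}{r\,(1/D+N^{-3})}=\frac{\eps}{1+N^{-18}} .
\]
At $x_{a,\ell}$ it has probability at least $1/(rn^2)$. Different chains use independent marks, so the stage succeeds with probability at least
\[
\eps^{\ell k}\,(1+N^{-18})^{-N^3}\,(rn^2)^{-k}\ge N^{-O(N)}\eps^{\ell k}.
\]
The core is then empty.

\medskip
We abandon an attempt at the end of Stage 1 if that stage failed, and otherwise at the first violated requirement. Stages 2 and 3 wait for at most $m+\ell k$ marks, each for expected time at most $n$. So, whatever the past, an attempt has expected length $N^{O(1)}$ and succeeds with probability at least $N^{-O(N)}\eps^{\ell k}$. The claim follows.
\end{proof}

We now use this emptying time as a potential, together with the occupation bounds~\eqref{eq:occupation}.

\begin{theorem}\label{thm:yes}
If $H$ has a vertex cover of size at most $k$, then $\fp^r_G(v)\le N^{-N}$ for every $v\in\body$, and
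\[
\fp^r_G\le\frac{1+O(N^{-11})}{n},\qquad \at^r_G\le 2rn\,\eps^{-\ell k-\ell/8}.
\]
\end{theorem}

\begin{proof}
Start the dual process from $X_0=V$, and take time averages with horizon $T=\eps^{-\ell k-\ell/8}$. Note that $1/T\le\eps^{\ell/8}\le N^{-2N^2}$.

\paragraph{The end of the channel.}
Each channel vertex has $W_{c_i}\ge\Lambda$, because of its moves to the guards. For $i\ge2$, inequality~\eqref{eq:occupation} gives $\Lambda\bar p_{c_i}\le1/T+r\bar p_{c_{i-1}}$. Since $r/\Lambda\le1/2$ and $\Lambda\ge2$, induction yields
\begin{equation}\label{eq:channel}
\bar p_{c_i}\le(r/\Lambda)^{i-1}\bar p_{c_1}+1/T .
\end{equation}
By~\eqref{eq:L}, $\bar p_{c_L}\le\Lambda\eps^{\ell k+\ell/2}+1/T\le2/T$.

\paragraph{The body.}
Let $\phi(X)$ be the expected time until the body is empty, starting from $X$, when all marks on the moves $c_L\mv d_j$ are ignored. It depends only on $X\cap\body$. With these marks ignored, the following groups become permanently empty one after another: the dummies, the cores, the outlets, the leaves, and the drain. Indeed, each group receives no particles from outside itself once the earlier ones are empty. The cores are covered by Claim~\ref{claim:clear}, summed over the $M$ traps. In any other group, one neutral mark out of each vertex suffices, which takes expected time at most $n^2$. Therefore
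\[
\Phi:=\max_X\phi(X)\le N^{O(N)}\eps^{-\ell k}.
\]

We sum the drift of $\phi$ over the moves. If $X\cap\body\ne\varnothing$, the moves out of body vertices contribute exactly $-1$, by the first-step equations for an expected hitting time. If $c_L\in X$, each of the $D$ moves $c_L\mv d_j$ contributes at most $r\Phi$. No other move changes $\phi$. Hence
\[
\Psi(X)\le-\one_{X\cap\body\ne\varnothing}+rD\Phi\,\one_{c_L\in X}.
\]
Theorem~\ref{thm:drift} gives
\begin{equation}\label{eq:body}
\overline{\E}\bigl[\one_{X\cap\body\neq\varnothing}\bigr]\le\frac{\Phi}{T}+rD\Phi\,\bar p_{c_L}\le N^{O(N)}\eps^{\ell/8}\le N^{-N}.
\end{equation}

\paragraph{The remaining vertices.}
The moves into $c_1$ come from $s$ and from the dummies. By~\eqref{eq:occupation} and~\eqref{eq:body},
\[
\Lambda\bar p_{c_1}\le\frac1T+\frac{r}{D+1}\bigl(1+DN^{-N}\bigr)\le\frac{2r}{D}.
\]
Then~\eqref{eq:channel} gives $\sum_i\bar p_{c_i}\le5r/(\Lambda D)$. Applying~\eqref{eq:occupation} to each of the $\Lambda L$ guards and summing,
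\[
\sum_{g\text{ a guard}}\bar p_g\le(\Lambda L+1)\left(\frac{\Lambda L}{T}+r\Lambda\sum_i\bar p_{c_i}\right)=O(N^{-11}).
\]
Altogether, $\sum_{v\ne s}\bar p_v=O(N^{-11})$.

\medskip
The upper bound in Theorem~\ref{thm:duality}(ii) holds for every $t$, so $\fp^r_G(v)\le\bar p_v$. This proves both statements about fixation. Since $X_t$ is never empty, the bound on $\sum_{v\ne s}\bar p_v$ also gives a time $t\le T$ with $\Pr_V(X_t=\{s\})\ge1/2$. By Theorem~\ref{thm:duality}(iii), from any state the Moran process is absorbed within time $T$ with probability at least $1/2$. Thus $\E[\tau]\le2T$, and~\eqref{eq:steps} completes the proof.
\end{proof}

\section{The Case of No Small Vertex Cover}
\label{sec:no}

In this section every vertex cover of $H$ has size at least $k+1$. Fix one trap. An \emph{entry} is a mark, of either kind, on a move from an occupied chain vertex to $b_1$. We show that one entry almost always leads to another, and that a first entry comes soon enough.

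The first step is the one that needs $r>1$. Selective marks let a particle travel along the path at a range of speeds, so its descendants leave the path at many different times.

\begin{claim}\label{claim:path}
Suppose that $b_1$ is occupied at time $0$. There is an event of probability $1-e^{-\Omega(N^4)}$, determined by the marks out of $b_1,\dots,b_K$, on which every terminal receives a particle by time $2K$.
\end{claim}

\begin{proof}
Let $J=N^5$ and $\Delta=N^{11}$, so that $K=J\Delta$. For $j=0,\dots,J-1$, follow a particle from $b_1$ according to this rule. At each of the first $j\Delta$ vertices of the path, leave with the first mark of either kind. At every later vertex, leave with the first neutral mark. The vertex where the particle waits stays occupied, since only a neutral mark can vacate it. Let $\tau_j$ be the time at which this particle leaves $b_K$.

Each $\tau_j$ is a sum of $K$ independent exponential variables with rates at least $1$. By~\eqref{eq:range},
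\[
\E[\tau_j]-\E[\tau_{j+1}]=\Delta(1-1/r)\ge N^{10}/2 .
\]
An exponential variable $Y$ of rate at least $1$ satisfies $\E[e^{\theta(Y-\E Y)}]\le e^{2\theta^2}$ for $|\theta|\le1/2$. Taking $\theta=\pm x/(4K)$ with $x=N^{10}/4$, we get
\[
\Pr\bigl(|\tau_j-\E[\tau_j]|\ge x\bigr)\le2e^{-x^2/(8K)}=2e^{-N^4/128}.
\]
By a union bound over $j$, with probability $1-e^{-\Omega(N^4)}$ the times $\tau_j$ are all distinct and at most $2K$.

In that case the particles leave $b_K$ with $J$ different neutral marks. The destinations of the neutral marks out of $b_K$ are independent and uniform over the $m$ terminals and the outlet. They are also independent of the times $\tau_j$. So some terminal is missed with probability at most $m(1-\frac1{m+1})^J\le Ne^{-N^4}$.
\end{proof}

\begin{claim}\label{claim:reentry}
Let $\Gamma=2N^{25}$. If $b_1$ is occupied at time $0$, then the probability that there is no entry during $(0,\Gamma]$ is at most $2\eps^{(\ell-1)(k+1)}$.
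\end{claim}

\begin{proof}
Assume the event of Claim~\ref{claim:path}, and at each terminal $q_e$ consider the first particle delivered by that claim. Wait for the next mark out of $q_e$. Since $W_{q_e}\ge1/D$, this takes longer than $DN^4=N^{25}$ with probability at most $e^{-N^4}$. The mark sends a particle to the head $x_{a,1}$ for some $a\in e$. The set $C$ of vertices $a$ obtained in this way is a vertex cover of $H$, so $|C|\ge k+1$.

The set $C$ and the arrival times at the heads are determined by marks out of the path and the terminals. Condition on these marks, which are independent of the marks out of the chains. For each $a\in C$, follow one particle that arrives at $x_{a,1}$. When it is at $x_{a,i}$ with $i<\ell$, wait for the first of two events:
\begin{itemize}
\item a neutral mark on $x_{a,i}\mv x_{a,i+1}$, which has rate $1/D$ and advances the particle;
\item a mark of either kind on $x_{a,i}\mv b_1$, which has rate $rN^{-3}$ and is an entry.
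\end{itemize}
The first event wins with probability at most $N^3/(rD)=\eps$. The chains are independent, so all the followed particles reach the ends of their chains without an entry with probability at most $\eps^{(\ell-1)(k+1)}$.

There are at most $N^3$ of these waits, and each exceeds $N^7$ with probability at most $e^{-N^4}$. Thus, outside an event of probability $\eps^{(\ell-1)(k+1)}+e^{-\Omega(N^4)}$, an entry occurs by time $2K+N^{25}+\ell N^7\le\Gamma$. Finally, $\eps^{(\ell-1)(k+1)}\ge N^{-19N^3}$, which exceeds the term $e^{-\Omega(N^4)}$.
\end{proof}

\begin{claim}\label{claim:seed}
From any nonempty state, an entry occurs within time $4n^2$ with probability at least $N^{-O(1)}\eps^{\ell k+\ell/2}$.
\end{claim}

\begin{proof}
Every vertex has a route to $s$ of length at most $n$ in which at most four steps leave a vertex that has more than one move. It suffices to take a final segment of a route of one of the forms
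\begin{gather*}
d_j\mv c_1\mv\text{guard}\mv s,\qquad\qquad c_i\mv\text{guard}\mv s,\\
q_e\mv x_{a,1}\mv b_1,\text{ or }x_{a,i}\mv b_1,\text{ followed by }b_1\mv\cdots\mv b_K\mv o\mv\text{leaf}\mv z\mv s .
\end{gather*}
Take such a route from an occupied vertex, and continue it with
\[
s\mv c_1\mv\cdots\mv c_L\mv d_1\mv x_{1,1}\mv b_1
\]
in the fixed trap. The whole route has length at most $2n$, and its last step is an entry.

Now apply Theorem~\ref{thm:route}. Each of the $L-1$ steps inside the channel has factor $r/(r+\Lambda)$. At most seven other factors differ from $1$, and each is at least $n^{-2}$. Since $(1+r/\Lambda)^L\le2$, inequality~\eqref{eq:L} gives
\[
\Bigl(\frac{r}{r+\Lambda}\Bigr)^{L-1}\ge\frac12\Bigl(\frac r\Lambda\Bigr)^{L-1}\ge\frac12\,\eps^{\ell k+\ell/2}. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:no}
If $H$ has no vertex cover of size at most $k$, then $\fp^r_G(y)\ge1-11/N$ for every leaf $y$, and
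\[
\fp^r_G\ge1-O(1/N),\qquad \at^r_G\ge\frac n2\,\eps^{-\ell k-3\ell/8}.
\]
\end{theorem}

\begin{proof}
Fix a leaf $y$. Entries refer to the trap that contains it.

\paragraph{Fixation probability.}
Let $T=\eps^{-\ell k-3\ell/4}$, and start the dual process from any nonempty set. By Theorem~\ref{thm:duality}(ii), it suffices to show that $y\in X_T$ with probability at least $1-11/N$.

Apply Claim~\ref{claim:seed} to consecutive periods of length $4n^2$. The probability of no entry by time $T/2$ is at most $\exp(-N^{-O(1)}\eps^{-\ell/4})\le1/N$. Next, marks into $b_1$ have total rate $r$, so the expected number of entries by time $T$ is at most $rT$. Apply Claim~\ref{claim:reentry} at each of them, using the strong Markov property. The probability that one of them is not followed by another entry within time $\Gamma$ is at most
\[
2rT\,\eps^{(\ell-1)(k+1)}=2r\,\eps^{\ell/4-k-1}\le1/N .
\]
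So, with probability at least $1-2/N$, every interval $(t,t+\Gamma]$ with $T/2\le t\le T$ contains an entry.

Divide the last $4N^2F\Gamma$ units of time before $T$ into $2N^2F$ blocks of length $2\Gamma$. All of them lie after $T/2$. If the first half of a block contains an entry, apply Theorem~\ref{thm:route} at the first such entry to the route $b_1\mv\cdots\mv b_K\mv o\mv y$. Its time bound is at most $2(K+1)\le\Gamma$. So, whatever the past, $y$ receives a particle within that block with probability at least $1/(2(m+1)F)\ge1/(2NF)$. The probability that every block has an entry in its first half, and yet $y$ receives no particle in any block, is therefore at most
\[
\Bigl(1-\frac1{2NF}\Bigr)^{2N^2F}\le e^{-N}\le1/N .
\]
The probability of a neutral mark out of $y$ in any of the blocks is at most
\[
\frac{4N^2F\Gamma}{M(F+N)}\le\frac8N .
\]
If none of these bad events occurs, then $y\in X_T$. Hence $\fp^r_G(y)\ge1-11/N$. All but an $O(1/N)$ fraction of the vertices are leaves, so $\fp^r_G\ge1-O(1/N)$.

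\paragraph{Absorption time.}
Now start the dual process from $\{s\}$, and take time averages with horizon $T'=\eps^{-\ell k-3\ell/8}$. No channel vertex is initially occupied, so~\eqref{eq:occupation} gives $\Lambda\bar p_{c_i}\le r\bar p_{c_{i-1}}$ for $i\ge2$. By~\eqref{eq:L}, $\bar p_{c_L}\le\Lambda\eps^{\ell k+\ell/2}$. The expected number of marks that send a particle from $c_L$ into the body by time $T'$ is thus
\[
rDT'\bar p_{c_L}\le rD\Lambda\,\eps^{\ell/8}\le1/N .
\]
In particular, $\Pr_{\{s\}}(y\in X_{T'})\le1/N$. By Theorem~\ref{thm:duality}(i), a mutant started at $y$ occupies $s$ at time $T'$ with probability at most $1/N$. So with probability at least $1-12/N$ it reaches fixation, but only after time $T'$. Averaging over the initial vertex gives $\E[\tau]\ge T'/2$, and~\eqref{eq:steps} completes the proof.
\end{proof}

\section{Hardness of Approximation}
\label{sec:hardness}

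Putting the two cases together gives our main result.

\begin{theorem}[Fixation probability]\label{thm:main}
Fix a rational $r>1$. Given a strongly connected, unweighted digraph $G$ on $n$ vertices, it is $\mathsf{NP}$-hard to distinguish between
\[
\fp^r_G\le\frac{1+n^{-1/50}}{n}\qquad\text{and}\qquad\fp^r_G\ge1-n^{-1/50}.
\]
\end{theorem}

\begin{proof}
The digraph $G(H,k,r)$ can be built in polynomial time, and $n^{-1/50}=\Theta(N^{-9/10})$. For large $N$, Theorem~\ref{thm:yes} gives the first inequality when $H$ has a vertex cover of size at most $k$. Otherwise, Theorem~\ref{thm:no} gives the second.
\end{proof}

\begin{corollary}\label{cor:fpras}
Fix a rational $r>1$ and $\delta\in(0,1/2)$. Unless $\mathsf{NP}=\mathsf{RP}$, no randomized polynomial-time algorithm estimates $\fp^r_G$, with success probability at least $2/3$ on all strongly connected digraphs, within additive error $1/2-\delta$ or within a factor $(1-\delta)\sqrt n$. In particular, there is no FPRAS.
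\end{corollary}

\begin{proof}
For large $n$, comparing the estimate with $1/2$ or with $n^{-1/2}$, respectively, separates the two cases of Theorem~\ref{thm:main}. This would give $\mathsf{NP}\subseteq\mathsf{BPP}$, which implies $\mathsf{NP}=\mathsf{RP}$.
\end{proof}

\begin{remark}
The reduction works for every rational $r$ in the range~\eqref{eq:range}. Taking $r=1+1/N$ or $r=N$ shows that, when $r$ is part of the input, Theorem~\ref{thm:main} remains true under the restriction $1<r\le1+n^{-1/50}$ and also under the restriction $r\ge n^{1/50}$.
\end{remark}

The same digraphs separate the absorption times.

\begin{theorem}[Absorption time]\label{thm:time}
Fix a rational $r>1$. It is $\mathsf{NP}$-hard to approximate $\at^r_G$ within a factor $2^{n^{1/25}}$ on strongly connected, unweighted digraphs.
\end{theorem}

\begin{proof}
The bounds on $\at^r_G$ in Theorems~\ref{thm:yes} and~\ref{thm:no} are computable in polynomial time up to a factor $2$. Their ratio is $\eps^{-\ell/4}/(4r)\ge N^{4N^2}$. Since $n^{1/25}=O(N^{9/5})$, this far exceeds the square of $2^{n^{1/25}}$.
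\end{proof}

If the initial set is part of the input, the neutral case is the only tractable one.

\begin{corollary}
Fix a rational $r>0$ and $\delta\in(0,1/2)$. Given a strongly connected digraph $G$ and a set $S$, the value $\fp^r_G(S)$ can be computed in polynomial time if $r=1$. It is $\mathsf{NP}$-hard to approximate within additive error $1/2-\delta$ if $r\ne1$.
\end{corollary}

\begin{proof}
The case $r=1$ is well known. There are no selective marks, so a single dual particle performs an irreducible Markov chain on $V$. By Theorem~\ref{thm:duality}(i), $\fp^1_G(S)$ is the stationary probability of $S$.

For $r>1$, take $S=\{y\}$ for a leaf $y$, and use Theorems~\ref{thm:yes} and~\ref{thm:no}. For $r<1$, take $G=G(H,k,1/r)$ and $S=V-y$. Exchanging the two types gives $\fp^r_G(V-y)=1-\fp^{1/r}_G(y)$.
\end{proof}

Finally, we turn to \emph{death-Birth} updating on a weighted digraph. A step picks a vertex $v$ uniformly. It then picks an in-neighbor $u$ with probability proportional to the fitness of $u$ times the weight of $(u,v)$, and gives $v$ the type of $u$. If $v$ has a loop, it counts as its own in-neighbor.

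\begin{corollary}
Theorem~\ref{thm:main} also holds for death-Birth updating on strongly connected digraphs with loops and with rational weights written in binary.
\end{corollary}

\begin{proof}
Let $G=G(H,k,r^2)$ and $\alpha=n^{-3n}$. Form $G'$ by giving each arc $(u,v)$ the weight $\alpha/\deg^+_u$ and adding a loop of weight $1-\alpha W_v$ at each vertex $v$. In a given state, let $\beta_v\le n$ be the sum of $1/\deg^+_u$ over the in-neighbors $u$ of $v$ whose type differs from that of $v$.

Under Birth-death updating on $G$ with fitness $r^2$, the next change occurs at $v$ with probability proportional to $r^2\beta_v$ if $v$ is a resident, and to $\beta_v$ if $v$ is a mutant. Under death-Birth updating on $G'$ with fitness $r$, the corresponding quantities, after multiplication by a common factor, are
\[
\frac{r^2\beta_v}{1+(r-1)\alpha\beta_v}\qquad\text{and}\qquad\frac{\beta_v}{1-(1-1/r)\alpha\beta_v}.
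\]
So the two distributions of the next change are within total variation distance $O(r\alpha n)$.

From any non-absorbing state, the next change of the Birth-death process adds a mutant with probability at least $n^{-2}$. It therefore makes at most $n^{2n+1}$ changes in expectation. Hence the two sequences of states can be coupled to agree with probability $1-O(r\alpha n^{2n+2})\ge1-n^{-2}$. An error of $n^{-2}$ fits within the slack between Theorems~\ref{thm:yes} and~\ref{thm:no} and the thresholds in Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion and Discussion}
\label{sec:conclusion}

We have shown that slow absorption on digraphs reflects real computational hardness. An advantageous mutant can persist in part of a graph for a time that encodes an $\mathsf{NP}$-hard optimization problem, and that time can decide whether it takes over. Several questions remain.
\begin{enumerate}
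\item What is the exact complexity of approximating $\fp^r_G$? The defining linear system can be solved in polynomial space. Is there an FPRAS with access to an $\mathsf{NP}$ oracle?
\item Our construction uses large out-degrees to create slow moves. Is approximation still hard on digraphs of bounded degree?
\item Our death-Birth result needs weights and loops. Does hardness persist on unweighted digraphs without loops?
\item For which functions $r=r(n)$ is the problem tractable? It is hard at $r\approx1+n^{-1/45}$ and at $r\approx n^{1/45}$, but easy at $r=1$ and when $r$ is a large enough polynomial~\cite{BNT24}.
\end{enumerate}

\appendix

\section{Proofs for Preliminaries}
\label{app:prelim}

\subsection{Duality}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
Fix the marks in $[0,t]$, and consider a set $X$ and a mark on an arc $(u,v)$ with $v\in X$. If the mark is neutral, $X$ contains a mutant just after it if and only if $X-v+u$ contains one just before it. If the mark is selective, the same holds with $X+u$ in place of $X-v+u$. Marks with $v\notin X$ do not affect whether $X$ contains a mutant.

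Start from $B$ at time $t$ and apply these updates to the marks in reverse order. This produces a set $X^B$ such that
\begin{equation}\label{eq:pathwise}
S_t\cap B\ne\varnothing\iff S_0\cap X^B\ne\varnothing .
\end{equation}
Reversing time preserves the law of the marks, so $X^B$ has the law of $X_t$ under $\Pr_B$. This proves~(i). The updates preserve inclusion and nonemptiness, so $\varnothing\ne X^B\subseteq X^V$ whenever $B\neq\varnothing$.

For~(ii), take $S=\{v\}$ and $B=V$ in~(i). The Moran process is eventually absorbed, so
\[
\fp^r_G(v)=\lim_{t'\to\infty}\Pr_V(v\in X_{t'}).
\]
By the Markov property at time $t'-t$, the probability $\Pr_V(v\in X_{t'})$ is an average of the values $\Pr_B(v\in X_t)$ over nonempty sets $B$. Each of these is at most $\Pr_V(v\in X_t)$. Both inequalities follow.

For~(iii), suppose that $X^V=\{s\}$. Then $X^{\{v\}}=\{s\}$ for every $v$. By~\eqref{eq:pathwise}, at time $t$ every vertex has the initial type of $s$, so the process has been absorbed.
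\end{proof}

\subsection{Drift and Routes}

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
The function $\Psi$ is the generator of the dual process applied to $\phi$. Therefore
\[
0\le\E[\phi(X_T)]=\phi(X_0)+T\,\overline{\E}[\Psi].
\]
For~\eqref{eq:occupation}, take $\phi(X)=\one_{u\in X}$. If $u\in X$, the moves out of $u$ contribute $-W_u$ in total. Each move $v\mv u$ with $v\in X$ contributes at most $r/\deg^+_u$, and no other move contributes. Substituting into the first inequality gives~\eqref{eq:occupation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:route}]
Once the particle has reached $v_i$, wait for the first mark that is either on the move $v_i\mv v_{i+1}$, of either kind, or a neutral mark on another move out of $v_i$. The vertex $v_i$ stays occupied until then. These marks have total rate $(r-1)w_i+W_{v_i}$, and the desired ones have rate $rw_i$. So all $j$ steps succeed with probability equal to the stated product.

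Each waiting time is independent of which mark ends it, and has mean at most $1/W_{v_i}$. Conditioned on success, Markov's inequality therefore bounds the total time by $2\sum_{i<j}1/W_{v_i}$ with probability at least $1/2$. The last sentence of the theorem follows from $(r-1)w_i+W_{v_i}\le rW_{v_i}$, which is an equality when $w_i=W_{v_i}$.
\end{proof}

\end{document}
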